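\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof that every graph has an odd induced subgraph\\
with linearly many edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_o^*(G)$ be the largest number of edges in an induced subgraph of $G$
with all degrees odd. Answering a question of Scott, Ai, Guo, Gutin and Zhou
proved that a graph with $m$ edges and $n$ non-isolated vertices satisfies
$m\le1928f_o^*(G)+88n$, and deduced that $f_o^*(G)\ge m/2808$. We give a short,
self-contained proof of both statements, with better constants. It uses no
local complementation, Fourier estimates, Schur complements or computer
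calculation.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. A set $S$ of vertices of $G$ is \emph{odd}
(\emph{even}) if all degrees in $G[S]$ are odd (even). Let $e(S)$ be the number
of edges of $G[S]$, and let $f_o^*(G)$ be the maximum of $e(S)$ over odd sets.
Suppose that $G$ has $m$ edges and $n$ non-isolated vertices.

Ferber and Krivelevich~\cite{FK} proved that $G$ has an odd set of size at
least $n/10000$, and Zeng~\cite{Zeng} improved this to $n/5$.
Scott~\cite{Scott} asked whether $f_o^*(G)=\Omega(m)$. Liu~\cite{Liu} proved
$f_o^*(G)=\Omega(m^{4/7})$. Ai, Guo, Gutin and Zhou~\cite{AGGZ} answered the
question by proving
\[
m\le 1928f_o^*(G)+88n,
\]
which with Zeng's theorem gives $f_o^*(G)\ge m/2808$. To our knowledge theirs is
the only proof so far. We give a simpler proof of the following stronger
bounds.

\begin{theorem}\label{thm:main}
Every graph $G$ with $m$ edges and $n$ non-isolated vertices satisfies
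\[
m\le 1728f_o^*(G)+32n\qquad\text{and}\qquad f_o^*(G)\ge m/1992 .
\]
\end{theorem}

\paragraph{What is new.}
The proof in~\cite{AGGZ} has three stages, and we replace each of them.
\begin{enumerate}
\item There, local complementations and an exactly balanced mixture produce a
random even set that satisfies a Fourier bound and an entropy bound for all
linear images at once. We take the distribution that maximises a single sum of
entropies (Lemma~\ref{lem:entropy}).
\item There, the two bounds are combined in a degeneracy argument with a
computer-assisted estimate. We weight the entropy by vertex degrees. The entropy
bound alone then gives many edges, essentially because $3/2>\sqrt2$
(Lemma~\ref{lem:edges}).
\item There, even sets are turned into odd sets by Schur complements. This
requires constructing invertible matrices, and several classes of edges need
separate arguments. We write down equations for odd sets directly and need no
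invertibility (Lemma~\ref{lem:odd}). Applying this one lemma to the two sides of
a matching accounts for every edge outside the matching.
\end{enumerate}
The theorems of Ferber--Krivelevich and Zeng are not assumed.

\paragraph{What is borrowed.}
From~\cite{AGGZ} we keep the splitting of a parity condition into three linear
equations, the resulting entropy gain of $\log_2(3/2)$, and the plan of playing
this gain against an upper bound on entropy. For even sets, the consistency of
every choice of these equations was observed by Kuang and
Wang~\cite[Section~2]{KW}. Inequality~\eqref{eq:order} follows Kahn's entropy
method for independent sets~\cite{Kahn}, in the degree-ordered form of Madiman
and Tetali~\cite{MT}. Taking a random subset of a Bollob\'as--Cockayne dominating
set~\cite{BC}, and covering a set by two odd sets, follow Zeng~\cite{Zeng}.

\paragraph{Notation.}
Logarithms are to base $2$, and $\gamma=\log(3/2)$. For $x\in\F^V$ and
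$B\subseteq V$, let $x_B$ be the restriction of $x$ to $B$. For
$L\subseteq\F^V$, let $L_B=\{x_B:x\in L\}$. The \emph{support} of $x$ is
$\{v:x_v=1\}$.

We use three facts about the entropy $H$: the chain rule, the fact that
conditioning does not increase entropy, and Gibbs' inequality
\begin{equation}\label{eq:gibbs}
H(Y)+\E\log w(Y)\le\log\sum_{y\in\Omega}w(y).
\end{equation}
Here $Y$ takes values in a finite set $\Omega$, and $w\colon\Omega\to[0,\infty)$
is positive at every value that $Y$ takes. This is Jensen's inequality for
$\E\log(w(Y)/p(Y))$, where $p$ is the law of $Y$.

\section{Choosing one equation out of three}

A \emph{choice system} consists of a non-empty affine subspace
$L\subseteq\F^V$ and a finite list of triples of linear equations (with constant
terms allowed) such that
\begin{itemize}
\item[(a)] the three equations of each triple add up to $0=1$;
\item[(b)] however one equation is chosen from each triple, some $x\in L$
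satisfies all the chosen equations.
\end{itemize}
A \emph{solution} is a point of $L$ that satisfies at least one equation of each
triple. Solutions exist by~(b).

\begin{lemma}\label{lem:entropy}
For every choice system and all $B_1,\dots,B_q\subseteq V$, there is a random
solution $X$ with
\[
\Phi(X):=\sum_{i}H(X_{B_i})\ \ge\ \gamma\sum_{i}\dim L_{B_i}.
\]
\end{lemma}

\begin{proof}
We use induction on the number of triples. If there are none, take $X$ uniform
on $L$, so that $H(X_{B_i})=\dim L_{B_i}$.

Otherwise let $X$ be a random solution that maximises $\Phi$; one exists by
compactness. By (a), no point satisfies all three equations of the first triple,
so $X$ satisfies one of them with probability at most $2/3$. Let $L'$ be the set
of points of $L$ that satisfy this equation. By (b), $L'$ and the remaining
triples form a choice system, and its solutions are solutions of the original
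one. By induction it has a random solution $X'$ with
$\Phi(X')\ge\gamma\sum_i\dim L'_{B_i}$.

Since $L'$ has codimension at most $1$ in $L$, each
$\delta_i=\dim L_{B_i}-\dim L'_{B_i}$ is $0$ or $1$. If $\delta_i=1$, then
$\{x\in L:x_{B_i}\in L'_{B_i}\}$ is a proper affine subspace of $L$ containing
$L'$, so it equals $L'$.

For $0<\varepsilon<1$, let $Y$ be drawn from the law of $X$ with probability
$1-\varepsilon$ and from the law of $X'$ with probability $\varepsilon$. Let
$p_i$ be the law of $Y_{B_i}$. As $\Pr(Y\in L')\le\frac23+\varepsilon$, the
previous paragraph gives $p_i(L'_{B_i})\le(\frac23+\varepsilon)^{\delta_i}$.
Apply \eqref{eq:gibbs} with $w=p_i$, once on $\Omega=L_{B_i}$ and once on
$\Omega=L'_{B_i}$:
\begin{align*}
H(Y_{B_i})
&=-(1-\varepsilon)\,\E\log p_i(X_{B_i})-\varepsilon\,\E\log p_i(X'_{B_i})\\
&\ge(1-\varepsilon)H(X_{B_i})
 +\varepsilon\bigl(H(X'_{B_i})-\delta_i\log(\tfrac23+\varepsilon)\bigr).
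\end{align*}
Sum over $i$, use $\Phi(Y)\le\Phi(X)$, divide by $\varepsilon$, and let
$\varepsilon\to0$. This gives
\[
\Phi(X)\ge\Phi(X')+\gamma\sum_i\delta_i\ge\gamma\sum_i\dim L_{B_i}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:edges}
Consider a choice system and a set $I\subseteq V$ with $L_I=\F^I$. For every
graph $(I,E)$, the support of some solution contains both ends of at least
$(|E|-8|I|)/216$ edges of $E$.
\end{lemma}

\begin{proof}
Order $I$ by non-increasing degree $d(v)$. The sets
$B_i=\{v\in I:d(v)\ge i\}$, for $1\le i\le|I|$, are initial segments, and
$\sum_i\dim L_{B_i}=\sum_i|B_i|=2|E|$. Take $X$ from Lemma~\ref{lem:entropy}.

Let $h_v$ be the entropy of $X_v$ given all earlier coordinates in $I$. Let
$P_v$ be the set of earlier neighbours of $v$, and let $k_v=|P_v|$, so that
$\sum_vk_v=|E|$. By the chain rule, and since conditioning does not increase
entropy,
\[
H(X_{B_i})=\sum_{v\in B_i}h_v,\qquad
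\sum_{u\in P_v}h_u\le H(X_{P_v}),\qquad
h_v\le H(X_v\mid X_{P_v}).
\]
Therefore
\begin{equation}\label{eq:order}
2\gamma|E|\le\sum_vd(v)h_v=\sum_v\sum_{u\in P_v}(h_u+h_v)
\le\sum_v\bigl(H(X_{P_v})+k_vH(X_v\mid X_{P_v})\bigr).
\end{equation}

The terms with $k_v=0$ vanish. Fix $v$ with $k=k_v\ge1$ and put $Y=X_{P_v}$.
Let $|Y|$ be the number of ones in $Y$, and let $\eta_v$ be the number of
$u\in P_v$ with $X_u=X_v=1$. Set $\beta=27$. Apply \eqref{eq:gibbs} first to
$X_v$ conditioned on $Y$, with $w(0)=1$ and $w(1)=2^{-\beta|Y|/k}$, and then
to~$Y$:
\begin{align}
H(Y)+kH(X_v\mid Y)-\beta\,\E\eta_v
&\le H(Y)+\E\log\Bigl[\bigl(1+2^{-\beta|Y|/k}\bigr)^k\Bigr]\notag\\
&\le\log\sum_{j=0}^k\binom kj\bigl(1+2^{-\beta j/k}\bigr)^k.\label{eq:local}
\end{align}
To bound the sum, note that
\begin{equation}\label{eq:numeric}
1+2^{-27t}\le\max\{2\cdot32^{-t},\ 33/32\}\qquad\text{for }t\ge0.
\end{equation}
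This is clear for $t\ge5/27$. On $[0,5/27]$ the function $32^t(1+2^{-27t})$ is
convex. It equals $2$ at the left end and $2^{25/27}\cdot\frac{33}{32}$ at the
right end, which is less than $2$ because $(33/32)^{27}<\exp(1)<4$.

By \eqref{eq:numeric}, the sum in \eqref{eq:local} is at most
\[
\sum_{j=0}^k\binom kj\Bigl(2^k32^{-j}+(33/32)^k\Bigr)=2\,(33/16)^k .
\]
Substituting in \eqref{eq:order} gives
$|E|\log\frac94\le|I|+|E|\log\frac{33}{16}+27\,\E\sum_v\eta_v$, that is,
\[
|E|\log\tfrac{12}{11}\le|I|+27\,\E\sum_v\eta_v .
\]
Here $\sum_v\eta_v$ is the number of edges inside the support of $X$, and
$\log\frac{12}{11}>\frac18$ because $(12/11)^8>1.19^4>2$. The lemma follows.
\end{proof}

\section{Odd sets}

Fix $G$ and write $f=f_o^*(G)$. Let $N(v)$ be the neighbourhood of $v$. Call
disjoint vertex sets $C$ and $D$ \emph{matched} if every vertex of either set
has exactly one neighbour in the other. Edges inside $C$ or $D$ are allowed.

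\begin{lemma}\label{lem:odd}
Let $C$ and $D$ be matched, let $R\subseteq C$, and put
\[
W=\{v\notin C:|N(v)\cap R|\text{ is odd}\},\qquad I=(R\cup W)\setminus D .
\]
Then $e(I)\le216f+8|I|$ and $|I|\le4f$.
\end{lemma}

\begin{proof}
Let $V=R\cup W$. For $x\in\F^V$ and $v\in V$, put
$s_v=\sum_{u\in N(v)\cap V}x_u$. The equations
\begin{equation}\label{eq:triple}
x_v=0,\qquad s_v=1,\qquad s_v+x_v=0
\end{equation}
add up to $0=1$, and each of them forces $s_v=1$ whenever $x_v=1$. So if one of
them holds at every $v\in V$, then the support of $x$ is odd. The last two can
be written as
\begin{equation}\label{eq:kappa}
s_v+\kappa_vx_v=1+\kappa_v,\qquad\text{with }\kappa_v=0\text{ or }\kappa_v=1 .
\end{equation}
For $r\in R$ fix $\kappa_r=1+|N(r)\cap R|\pmod 2$, and let $L$ be the set of $x$
that satisfy \eqref{eq:kappa} at every $r\in R$. The neighbour $r'\in D$ of $r$
lies in $W\setminus I$, and $x_{r'}$ occurs in the equation of $r$ and in no
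other equation defining $L$. Hence every vector in $\F^I$ extends to a point of
$L$, that is, $L_I=\F^I$.

We claim that $L$, with the triples \eqref{eq:triple} for $v\in W$, is a choice
system. To check (b), choose one equation at each $v\in W$. Let $Z$ consist of
$R$ and the vertices of $W$ at which an equation \eqref{eq:kappa} was chosen.
Set $x_v=0$ outside $Z$. The remaining equations, including those defining $L$,
read
\[
Kx_Z=\one+\kappa,
\]
where $K$ is the adjacency matrix of $G[Z]$ with $\kappa=(\kappa_v)_{v\in Z}$
placed on the diagonal. By the definitions of $W$ and $\kappa_r$, the columns of
$K$ indexed by $R$ add up to the all-ones vector $\one$. The vector $\kappa$ is
also in the column space of $K$, by a standard argument: as $K$ is symmetric,
$\kappa^\top z=z^\top Kz$ over $\F$ for every $z$, so $\kappa$ is orthogonal to
$\ker K$. This proves the claim. Every solution has odd support, so
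Lemma~\ref{lem:edges}, applied to $G[I]$, gives $e(I)\le216f+8|I|$.

For the second bound, let $z$ be the difference of two points of $L$ that differ
at every coordinate in $I$. The three left-hand sides in \eqref{eq:triple} add
up to $0$, so at least one of them vanishes at $z$. Choose such an equation at
each $v\in W$. By (b), some $x\in L$ satisfies the chosen equations, and then so
does $x+z\in L$. The supports of $x$ and $x+z$ are odd and together cover $I$.
An odd set induces no isolated vertex, so it has at most $2f$ vertices. Hence
$|I|\le4f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ has no isolated vertices. For matched sets $C$ and $D$,
let $U=U(C,D)$ be the set of vertices outside $D$ that lie in $C$ or have a
neighbour in $C$. Apply Lemma~\ref{lem:odd} to a uniformly random subset $R$ of
$C$. Then $I\subseteq U$. A vertex $v\in U$ lies in $I$ exactly when $R$ has odd
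intersection with a fixed non-empty set, namely $\{v\}$ if $v\in C$ and
$N(v)\cap C$ otherwise. Each such event has probability $1/2$, and any two are
identical or independent. So $\E|I|=|U|/2$ and $\E\,e(I)\ge e(U)/4$. Taking
expectations in Lemma~\ref{lem:odd} gives
\begin{equation}\label{eq:U}
e(U)\le864f+16|U|\qquad\text{and}\qquad|U|\le8f .
\end{equation}

We choose $C$ as Bollob\'as and Cockayne do~\cite{BC}. A set is
\emph{dominating} if every vertex outside it has a neighbour in it. Among the
dominating sets of minimum size, let $C$ maximise $e(C)$. We claim that every
$c\in C$ has a neighbour $c'\notin C$ with $N(c')\cap C=\{c\}$. If not, every
vertex outside $C$ has a neighbour in $C\setminus\{c\}$, so by minimality $c$
has no neighbour in $C$. Replacing $c$ by any of its neighbours then gives a
dominating set of the same size with more edges, a contradiction.

Thus $C$ and $D=\{c':c\in C\}$ are matched. This relation is symmetric, so
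\eqref{eq:U} holds for both $U_1=U(C,D)$ and $U_2=U(D,C)$. Since $C$ is
dominating, $U_1=V(G)\setminus D$. An edge with an end in $D$ either lies inside
$U_2$ or is one of the $|C|$ edges $cc'$. Hence
\[
m\le e(U_1)+e(U_2)+|C|\le1728f+16\bigl(|U_1|+|U_2|\bigr)+|C| .
\]
Since $|U_1|,|U_2|\le n-|C|$, we get $m\le1728f+32n$. Since $|U_1|,|U_2|\le8f$
and $C\subseteq U_1$, we also get $m\le(1728+256+8)f=1992f$.
\end{proof}

\section{Two remarks}

Neither remark is needed for Theorem~\ref{thm:main}. Together they recover the
theorems of~\cite{AGGZ} on even sets as well.

\paragraph{Better constants.}
In the proof of Lemma~\ref{lem:edges}, take $\beta=17$ and replace
\eqref{eq:numeric} by
\[
g(t):=1+2^{-17t}\le\max\{2\cdot64^{-t},\ \tfrac32\cdot3^{-t},\ 65/64\}
\qquad\text{for }t\ge0.
\]
Indeed, the convex function $64^tg(t)$ takes the values $2$ and $1.982\ldots$ at
the ends of $[0,\frac1{10}]$. The convex function $3^tg(t)$ takes the values
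$1.459\ldots$ and $1.496\ldots$ at the ends of $[\frac1{10},\frac6{17}]$. For
$t\ge\frac6{17}$ we have $g(t)\le65/64$.

The sum in \eqref{eq:local} is now at most $2(65/32)^k+2^k\le3(65/32)^k$, so
\[
|E|\log\tfrac{72}{65}\le|I|\log3+17\,\E\sum_v\eta_v .
\]
As $\log\frac{72}{65}>0.147$, Lemma~\ref{lem:edges} also holds with the bound
$(|E|-11|I|)/116$. Section~3 then gives $m\le928f_o^*(G)+44n$ and
$f_o^*(G)\ge m/1288$.

\paragraph{Even sets.}
For a graph on a vertex set $V$, take $L=\F^V$ and, for each $v\in V$, the
triple $x_v=0$, $s_v=0$, $s_v+x_v=1$. Every solution has even support. Condition
(b) reduces as before to the solvability of $Kx_Z=\kappa$, which was shown in
the proof of Lemma~\ref{lem:odd}. So for every set $E$ of pairs of distinct
vertices, some even set contains at least $(|E|-11|V|)/116$ pairs of $E$. This
implies the bound $(|E|-11|V|)/120$ of~\cite{AGGZ}, and in particular their
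bound on the number of edges in an even induced subgraph.

\begin{thebibliography}{9}

\bibitem{AGGZ}
J.~Ai, Q.~Guo, G.~Gutin and Y.~Zhou,
Every graph contains an odd induced subgraph with linearly many edges,
arXiv:2611.39564, 2026.

\bibitem{BC}
B.~Bollob\'as and E.~J.~Cockayne,
Graph-theoretic parameters concerning domination, independence, and
irredundance, \emph{J. Graph Theory} 3 (1979), 241--249.

\bibitem{FK}
A.~Ferber and M.~Krivelevich,
Every graph contains a linearly sized induced subgraph with all degrees odd,
\emph{Adv. Math.} 406 (2022), 108534.

\bibitem{Kahn}
J.~Kahn,
An entropy approach to the hard-core model on bipartite graphs,
\emph{Combin. Probab. Comput.} 10 (2001), 219--237.

\bibitem{KW}
P.~Kuang and Y.~Wang,
Covering the ternary cube by binary subcubes, arXiv:2608.13252, 2026.

\bibitem{Liu}
X.~Liu,
Power-law lower bounds for edges in odd induced subgraphs,
arXiv:2611.31300, 2026.

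\bibitem{MT}
M.~Madiman and P.~Tetali,
Information inequalities for joint distributions, with interpretations and
applications, \emph{IEEE Trans. Inform. Theory} 56 (2010), 2699--2713.

\bibitem{Scott}
A.~D.~Scott,
On induced subgraphs with all degrees odd,
\emph{Graphs Combin.} 17 (2001), 539--553.

\bibitem{Zeng}
Q.~Zeng,
Large odd induced subgraphs via odd cuts, arXiv:2607.23266, 2026.

\end{thebibliography}
\end{document}
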